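\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{tikz-cd}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pr}[equation]{Proposition}
\newtheorem{lm}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ap}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\s}{\sigma}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\ol}{\omega^1_{B|A}}
\newcommand{\ok}{\omega^1_{A}}
\newcommand{\js}{\mathcal{J}_{\s}}
\newcommand{\is}{\mathcal{I}_{\s}}
\newcommand{\ns}{\mathcal{N}_{\s}}
\newcommand{\dn}{\overline{\Delta_N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dl}{dlog}
\DeclareMathOperator{\rsw}{rsw}
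\DeclareMathOperator{\Gal}{Gal}
\title{A Short Proof of Thatte's Theorems on Artin-Schreier Extensions of Valuation Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thatte compared the ramification invariants of an Artin-Schreier extension of henselian valued fields by means of the norm and of logarithmic differential forms. We deduce her two main theorems from one elementary lemma, proved by averaging the roots of a polynomial of degree less than $p$. The argument is the same for every $p$ and every value group, with or without defect.
\end{abstract}

\maketitle

\section{Introduction}

We give a short, self-contained proof of the two main theorems of Thatte's paper \cite{T1}. These theorems carry Kato's Swan conductor and refined Swan conductor \cite{Ka} over to Artin-Schreier extensions of henselian valuation rings. In \cite{T1} the extension is defectless or the valuation has rank $1$; higher rank is treated in \cite[\S 8]{T2} and \cite[\S 4]{T3}. Those proofs handle the defect case separately. They approach the first theorem through estimates for the iterates of $\s-1$. For the second, they use trace duality to write the valuation ring as a filtered union of monogenic rings, and then pass to a limit of differential modules. We need none of these steps. The only property of henselian fields that we use is the uniqueness of the extension of the valuation.

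\subsection{The Invariants}

Throughout, $(K,v)$ is a henselian valued field of characteristic $p>0$, with valuation ring $A$ and arbitrary value group. We also write $v$ for the extension of $v$ to an algebraic closure $\overline{K}$. Being unique, it is preserved by every $K$-automorphism of $\overline{K}$. Let $L\subset\overline{K}$ be an Artin-Schreier extension of $K$ of degree $p$, with valuation ring $B$, norm $N$ and trace $\Tr$. Fix a generator $\s$ of $G=\Gal(L|K)$.

Denote by $\fA$ the set of those $f\in K^{\times}$ for which a root $\ap$ of $T^p-T-f$ generates $L$, and by $\fA_\s$ the subset on which $\s(\ap)=\ap+1$. The ideals to be compared are
\begin{equation}
\js=\left(\frac{\s(x)}{x}-1 \ \Big|\ x\in L^{\times}\right)\subset B,
\qquad \is=\big(\s(b)-b \mid b\in B\big)\subset B,
\end{equation}
\begin{equation}
H=\left(\frac1f \ \Big|\ f\in\fA\right)\subset A,
\qquad \ns=\big(N(y)\mid y\in\js\big)\subset A.
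\end{equation}
We abbreviate $I_A:=\is\cap A$. The modules $\ok$ and $\ol$ of logarithmic differential $1$-forms are recalled in \ref{forms}.

\subsection{Main Results}

The following are Theorems 0.3 and 0.5 of \cite{T1}, with no hypothesis on the rank or the defect.

\begin{thm}\label{hn}
The norms of the elements of $\js$ generate $H$, that is,
\begin{equation}
H=\ns.
\end{equation}
\end{thm}

\begin{thm}\label{dia}
For every $L|K$ as above, the following hold.
\begin{enumerate}[(i)]
\item Exactly one $A$-linear map $\rsw:H/H^2\to\ok/I_A\ok$ sends $1/f$ to $\dl f$ for every $f\in\fA_\s$.
\item The rule $\dl x\mapsto \s(x)/x-1$, for $x\in L^{\times}$, defines an isomorphism of $B$-modules $\varphi_\s:\ol/\js\ol\to\js/\js^2$.
\item The rules $\dn(b\dl x)=N(b)\dl N(x)$ and $\overline{N}(y)=N(y)$ give well-defined vertical maps in the diagram below, $\overline{N}$ is injective, and $\dn=\rsw\circ\overline{N}\circ\varphi_\s$.
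\[
\begin{tikzcd}[column sep=large]
\ol/\js\ol \arrow{r}{\varphi_\s}[swap]{\cong} \arrow{d}[swap]{\dn}
& \js/\js^2 \arrow[hook]{d}{\overline{N}}\\
\ok/I_A\ok & H/H^2 \arrow{l}{\rsw}
\end{tikzcd}
\]
\end{enumerate}
\end{thm}

\begin{rem}\label{normalization}
In \cite{T1}, part (i) is printed with $\fA$ in place of $\fA_\s$. The two sets coincide if $p=2$. For odd $p$ the normalization $\s(\ap)=\ap+1$, which is in force in the proof given there, cannot be dropped (Example \ref{ex1}). For an arbitrary $f\in\fA$ we have $\s(\ap)=\ap+i$ with $i\in\F_p^{\times}$, and (i) gives $\rsw(1/f)=i^{-1}\dl f$.
\end{rem}

Both theorems rest on Lemma \ref{key}: every element of $L$ is a polynomial in some Artin-Schreier generator, with no cancellation among its terms. This property is known, under the name of \emph{purity}. For defect extensions, Cutkosky, Kuhlmann and Rzepka \cite[\S 2]{CKR} draw it from the approximation theory of Kaplansky and of Kuhlmann and Vlahu. For all extensions of prime degree, Novacoski \cite[Lemma 2.2]{N1} derives it from the theory of Okutsu sequences. The resulting description of $\js$ (Proposition \ref{J}) is also known; see \cite[Theorem 3.5]{KR} for the defect case and the formula of Dutta and Novacoski in \cite[\S 2]{N1}. We deduce it from purity just as in \cite[\S 3.2]{N2}. A result close to (ii) is the isomorphism $\Omega^1_{B|A}\cong\js/\js^p$ for defect extensions \cite[Theorem 1.2]{CKR}, whose proof again goes through a filtered union.

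Our simplification has two parts. First, we prove purity directly, by replacing an algebraic element with the mean of its conjugates. This device is classical; compare \cite{Ax}. Second, we do not compute $\ol$ from a presentation of $B$. We write down the inverse $1/\ap\mapsto\dl\ap$ of $\varphi_\s$ and read off its surjectivity from the same lemma. Some routine verifications follow \cite{T1} or \cite{Se}. They are credited where they occur and are proved in full.

\subsection{Outline}

\begin{itemize}
\item \textbf{Preliminaries and the Main Lemma:} Section 1 collects formal consequences of the definitions. Section 2 proves Lemma \ref{key}.
\item \textbf{Proofs of the Theorems:} Theorem \ref{hn} is proved in section 3, and Theorem \ref{dia} in section 4.
\item \textbf{Appendix:} Section 5 has two examples that explain the wording of Theorem \ref{dia}. The proofs do not depend on them.
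\end{itemize}

\section{Preliminaries: Generators, Differential Forms, Ideals}

\subsection{Artin-Schreier Generators}\label{gens}

Put $\sS=\{\ap\in L\mid \s(\ap)=\ap+1\}$. This is a coset of $K$ in $L$. For $\ap\in\sS$ we have $v(\ap)\leq 0$, because $1=\s(\ap)-\ap$. We set
\[
f_\ap:=N(\ap)=\prod_{i\in\F_p}(\ap+i)=\ap^p-\ap,\qquad\text{so that}\quad v(f_\ap)=p\,v(\ap).
\]
Then $\fA_\s=\{f_\ap\mid\ap\in\sS\}$. If $f\in\fA$ and $\bt^p-\bt=f$, then $\s(\bt)=\bt+i$ for some $i\in\F_p^{\times}$, so $\bt/i\in\sS$ and $f=if_{\bt/i}$. Hence the elements $1/f_\ap$ generate $H$. The ideals of a valuation ring are totally ordered, and therefore
\begin{equation}\label{H}
H^n=\bigcup_{\ap\in\sS}f_\ap^{-n}A\qquad(n\geq1).
\end{equation}

\subsection{Logarithmic Differential $1$-Forms}\label{forms}

Let $R$ be a valuation ring with fraction field $F$.

\begin{defn}
The $R$-module $\omega^1_R$ has generators $db$ ($b\in R$) and $\dl x$ ($x\in F^{\times}$), subject to
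\[
d(b+c)=db+dc,\quad d(bc)=b\,dc+c\,db,\quad \dl(xy)=\dl x+\dl y,\quad db=b\dl b\ \ (b\neq0).
\]
The $B$-module $\ol$ is the cokernel of $B\otimes_A\ok\to\omega^1_B$. In other words, it is obtained from $\omega^1_B$ by imposing $\dl a=0$ for all $a\in K^{\times}$.
\end{defn}

The forms $\dl x$ alone generate $\omega^1_R$, and the second relation follows from the last two. So, for any $R$-module $M$:
\begin{enumerate}
\item[(D1)] A group homomorphism $\lambda:F^{\times}\to M$ defines an $R$-linear map $\omega^1_R\to M$, $\dl x\mapsto\lambda(x)$, provided that $b\mapsto b\lambda(b)$ (with $0\mapsto0$) is additive on $R$.
\end{enumerate}
We also need a rule for sums, in which zero terms are omitted.
\begin{enumerate}
\item[(D2)] If $x=\sum_i x_i\in F^{\times}$ and $x_i/x\in R$ for all $i$, then $\dl x=\sum_i(x_i/x)\dl x_i$.
\end{enumerate}
Indeed, $0=d1=\sum_i d(x_i/x)=\sum_i(x_i/x)(\dl x_i-\dl x)$.

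\subsection{Linear Maps on an Ideal}\label{glue}

Let an ideal of $R$ be generated by nonzero elements $t_j$, and let $m_j$ be elements of an $R$-module $M$. Suppose that $m_j=(t_j/t_k)\,m_k$ whenever $t_j/t_k\in R$. Then there is a unique $R$-linear map from the ideal to $M$ with $t_j\mapsto m_j$. Indeed, the ideal is the union of the chain of free modules $t_jR$, and the maps $bt_j\mapsto bm_j$ are compatible with the inclusions.

\section{Expansions without Cancellation}

\begin{lm}\label{key}
For every $x\in L^{\times}$ there are $\ap\in\sS$ and $c_0,\dots,c_{p-1}\in K$ such that
\[
x=\sum_i c_i\ap^i\qquad\text{and}\qquad b_i:=\frac{c_i\ap^i}{x}\in B\quad\text{for all } i.
\]
\end{lm}

\begin{proof}
We may assume $x\notin K$. Fix $\theta\in\sS$ and write $x=g(\theta)$, where $g\in K[T]$ has degree $n$ with $0<n<p$. Among the roots $r_1,\dots,r_n\in\overline{K}$ of $g$, listed with multiplicity, choose $r$ with $v(\theta-r)$ largest.

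The degree $m$ of $r$ over $K$ is less than $p$, hence prime to $[L:K]$. So the $m$ conjugates $r'$ of $r$ over $K$ are also conjugate over $L$, and $v(\theta-r')=v(\theta-r)$ for each of them. Let $a=\frac1m\sum r'\in K$ be their mean, and put
\[
\ap:=\theta-a=\frac1m\sum_{r'}(\theta-r')\in\sS.
\]
Since $v(m)=0$, we get $v(\ap)\geq v(\theta-r)\geq v(\theta-r_j)$ for all $j$.

Define $c_i\in K$ by $g(a+T)=\sum_i c_iT^i$. Then $x=\sum_i c_i\ap^i$, and
\[
\sum_i b_iT^i=\frac{g(a+\ap T)}{g(\theta)}=\prod_{j=1}^n\left(1+\frac{\ap}{\theta-r_j}\,(T-1)\right).
\]
All coefficients on the right have nonnegative valuation.
\end{proof}

\section{Proof of Theorem \ref{hn}}

Write $\delta(x):=\s(x)/x-1$ for $x\in L^{\times}$.

\begin{pr}\label{J}
For all $n\geq1$, we have $\js^n=\bigcup_{\ap\in\sS}\ap^{-n}B$.
\end{pr}

\begin{proof}
As in \eqref{H}, it suffices to show that the elements $1/\ap$ generate $\js$. They lie in $\js$, since $1/\ap=\delta(\ap)$. Conversely, expand $x\in L^{\times}$ as in Lemma \ref{key}. Since $1/\ap\in B$,
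\[
\delta(x)=\sum_i b_i\left(\Big(1+\frac1\ap\Big)^i-1\right)\in\frac1\ap B.\qedhere
\]
\end{proof}

Thus the norms of the elements of $\js$ are the elements $N(b/\ap)=N(b)/f_\ap$, with $b\in B$ and $\ap\in\sS$. By \eqref{H}, these generate $H$. This proves Theorem \ref{hn}. \qed

\section{Proof of Theorem \ref{dia}}

\subsection{The Map $\rsw$}

For $\ap\in\sS$ and $a\in K$,
\begin{equation}\label{small}
v(a)\geq v(\ap)\quad\Longrightarrow\quad a/f_\ap\in I_A.
\end{equation}
Indeed, $b=a\ap/f_\ap$ satisfies $v(b)\geq(2-p)v(\ap)\geq0$ and $\s(b)-b=a/f_\ap$. (This element is used for $p=2$ in \cite[\S 6.1]{T1}.) Taking $a=1$ shows that $H\subset I_A$.

Let $\ap,\bt\in\sS$ with $v(\ap)\leq v(\bt)$. Then $\ap=\bt+a$ with $a\in K$ and $v(a)\geq v(\ap)$. Hence $f_\ap=f_\bt+a^p-a$, and each of the three terms has valuation at least $v(f_\ap)$. Apply (D2) to this sum. The term $a^p$ contributes nothing, as $p=0$ in $A$. The term $-a$ contributes an element of $I_A\ok$, by \eqref{small}. Therefore
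\[
\dl f_\ap\equiv\frac{f_\bt}{f_\ap}\dl f_\bt\pmod{I_A\ok}.
\]
By \ref{glue}, there is a unique $A$-linear map $H\to\ok/I_A\ok$ with $1/f_\ap\mapsto\dl f_\ap$ for all $\ap\in\sS$. It kills $H^2$, because $H\subset I_A$. This proves (i).

\subsection{The Isomorphism $\varphi_\s$}

We have $\delta(xy)=\delta(x)+\delta(y)+\delta(x)\delta(y)$, so $\delta$ induces a homomorphism $L^{\times}\to\js/\js^2$. It is trivial on $K^{\times}$, and $b\,\delta(b)=\s(b)-b$ is additive in $b$. By (D1) we obtain a $B$-linear map $\ol\to\js/\js^2$, which necessarily kills $\js\ol$. So $\varphi_\s$ is well-defined, as in \cite[Lemma 1.6]{T1}.

We now construct its inverse. Let $\ap,\bt\in\sS$ with $v(\ap)\leq v(\bt)$, and write $\ap=\bt+a$ as before. Since $\dl$ vanishes on $K^{\times}$, (D2) gives $\dl\ap=(\bt/\ap)\dl\bt$ in $\ol$. By \ref{glue} and Proposition \ref{J}, there is a $B$-linear map
\[
\psi:\js\to\ol,\qquad \frac1\ap\mapsto\dl\ap\quad(\ap\in\sS).
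\]
It is surjective: if $x\in L^{\times}$ is expanded as in Lemma \ref{key}, then (D2) gives
\[
\dl x=\sum_{c_i\neq0} b_i\dl(c_i\ap^i)=\Big(\sum_i i\,b_i\Big)\dl\ap.
\]
Thus $\psi$ induces a surjection $\overline{\psi}:\js/\js^2\to\ol/\js\ol$. As $\delta(\ap)=1/\ap$, the composite $\varphi_\s\circ\overline{\psi}$ is the identity. Hence $\overline{\psi}$ is bijective, with inverse $\varphi_\s$. This proves (ii).

\subsection{The Maps Induced by the Norm}

\begin{lm}\label{DN}
There is an additive map $\dn:\ol/\js\ol\to\ok/I_A\ok$ that sends $b\dl x$ to $N(b)\dl N(x)$ for all $b\in B$ and $x\in L^{\times}$.
\end{lm}

\begin{proof}
For $b\in B$ we have $N(b)\equiv b^p \pmod{\is}$, so $N:B\to A/I_A$ is a ring homomorphism, as observed in \cite[Lemma 6.1]{T1}. Use it to make $M=\ok/I_A\ok$ a $B$-module. Then $\js M=0$, because $N(\js)\subset H\subset I_A$.

The homomorphism $\lambda:L^{\times}\to M$, $x\mapsto\dl N(x)$, is trivial on $K^{\times}$, where $N$ is the $p$-th power. Moreover, $b\cdot\lambda(b)=dN(b)$ is additive in $b$, since $N$ is additive modulo $I_A$ and $de=e\dl e\in I_A\ok$ for $0\neq e\in I_A$. Now apply (D1).
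\end{proof}

\begin{lm}\label{Nbar}
For $y,z\in\js$, we have $N(y+z)-N(y)\in H^2$ if and only if $z\in\js^2$. Hence $\overline{N}:\js/\js^2\to H/H^2$ is well-defined and injective.
\end{lm}

\begin{proof}
As in \cite[Ch.~V, \S 3]{Se}, expand $\prod_{\tau\in G}(\tau(y)+\tau(z))$ as a sum indexed by the subsets of $G$. Since $G$ permutes its nonempty proper subsets freely,
\[
N(y+z)-N(y)=N(z)+\Tr(w)\qquad\text{for some } w\in z\js^{p-1}.
\]
In characteristic $p$ we have $\Tr=(\s-1)^{p-1}$, and $(\s-1)(u)\in u\js$ for every $u\in L$. So $\Tr(w)\in z\js^{2p-2}$. By Proposition \ref{J}, there is $\ap\in\sS$ with
\[
v(\Tr(w))\geq v(z)+(p-1)\,v(\ap^{-2}).
\]

If $z\in\js^2$, we can choose $\ap$ so that also $v(z)\geq v(\ap^{-2})$. Then $N(z)$ and $\Tr(w)$ both lie in $f_\ap^{-2}A\subset H^2$.

If $z\notin\js^2$, then $v(z)<v(\bt^{-2})$ for all $\bt\in\sS$. In particular $v(\Tr(w))>p\,v(z)=v(N(z))$. So $N(z)+\Tr(w)$ has valuation $p\,v(z)$, which is less than every $v(f_\bt^{-2})$. By \eqref{H}, it is not in $H^2$.
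\end{proof}

\subsection{Commutativity}

By Proposition \ref{J} and the surjectivity of $\psi$, every element of $\ol$ has the form $b\dl\ap$, with $b\in B$ and $\ap\in\sS$. Applying $\varphi_\s$, $\overline{N}$ and $\rsw$ in turn gives
\[
b\dl\ap\ \longmapsto\ \frac b\ap\ \longmapsto\ \frac{N(b)}{f_\ap}\ \longmapsto\ N(b)\dl f_\ap=\dn(b\dl\ap).
\]
Together with Lemmas \ref{DN} and \ref{Nbar}, this proves (iii) and completes the proof of Theorem \ref{dia}. \qed

\section{Appendix: Two Examples}

In both examples, $K=\F_p((t))$ and $v(t)=1$.

\begin{ex}\label{ex1} \textbf{(The normalization in (i) is needed.)}
Let $p$ be odd, and let $L$ be given by $\ap^p-\ap=f=1/t$. The extension is totally ramified, so $I_A\subset tA$. By (D1), the rule $\dl x\mapsto v(x)\bmod p$ defines an $A$-linear map $\ok/I_A\ok\to A/tA=\F_p$. It sends both $\dl f$ and $\dl(-f)$ to $-1$, so $\dl(-f)\neq-\dl f$ in $\ok/I_A\ok$. Since $f$ and $-f$ both belong to $\fA$, no linear map sends $1/h$ to $\dl h$ for all $h\in\fA$.
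\end{ex}

\begin{ex}\label{ex2} \textbf{($\overline{N}$ need not be additive.)}
Let $p=2$, and let $L$ be given by $\ap^2-\ap=t^{-3}$. As $v(\ap)=-3/2$ is not an integer, $v(\ap+a)\leq v(\ap)$ for all $a\in K$. Hence $\js=\ap^{-1}B$ and $H=t^3A$. The elements $y=1/\ap$ and $z=t^2$ of $\js$ satisfy
\[
N(y+z)-N(y)-N(z)=t^2\Tr(1/\ap)=t^5\notin H^2.
\]
So $\overline{N}$ must be understood as an injection of sets. Its additivity is mentioned in \cite[\S 6.2]{T1}, but it is not part of the theorem stated there, and we have not used it.
\end{ex}

\end{document}
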